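\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\En}{\mathcal{E}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Pulsation of quantum walk between arbitrary graphs with bridges of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\centerline{\textbf{Abstract}}
We study the Grover walk on graphs joined by bridges of weight $\epsilon$. Hosaka and Segawa showed that, for fixed graphs and $\epsilon\to0$, the walker pulsates between the graphs according to a law that involves only their numbers of arcs. We remove the assumption that $\epsilon$ is small. For two graphs and one bridge, we obtain a formula for the finding probabilities that holds at all times, with an error bound that is explicit up to an absolute constant. It covers the unweighted walk, $\epsilon=1$, on expanders and on tori of dimension at least two. Both the period and the wave form acquire new terms. If each graph has $N_1$ arcs, the transfer time is asymptotic to $\frac{\pi}{2}\sqrt{N_1/\epsilon+h_1+h_2}$, where $h_1,h_2$ are the mean hitting times of the ends of the bridge. For arbitrary graphs with equally many arcs, we give a necessary and sufficient condition for pulsation in terms of their Green functions. Finally, we extend the all-time formula to any number of graphs and bridges.

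\section{Introduction}
Quantum walks can gather probability in a chosen part of a graph by interference. Spatial search \cite{AKR,Sz} and state transfer \cite{Go} both rely on this. Hosaka and Segawa \cite{HS1} gave the name \emph{pulsation} to a related effect, in which the walker moves periodically between two regions, and found it on a Johnson graph glued to a star.

In \cite{HS2} they joined two arbitrary graphs $H_1,H_2$, with $N_1,N_2$ arcs, by a bridge of weight $\epsilon$. Put $p=N_1/(N_1+N_2)$ and $q=1-p$. They showed that a walker started uniformly on $H_1$ is found on $H_1$ and $H_2$ at time $t$ with probabilities
\begin{equation}\label{eq:HS}
(p+q\cos t\theta)^2+O(\epsilon),\qquad pq(1-\cos t\theta)^2+O(\epsilon),
\end{equation}
where $\cos\theta=1-(1/N_1+1/N_2)\epsilon+O(\epsilon^2)$. The strongest extension known to us is their recent Theorem 3.1 in \cite{HS3}, which allows any number of graphs and weak bridges. It states that, at time $\lfloor\tau/\sqrt{2\epsilon}\rfloor$ with $\tau$ fixed, the finding probabilities are the squared entries of $\cos(\tau\sqrt{L_{\rm sym}})$ up to $O(\sqrt\epsilon)$. Here $L_{\rm sym}$ is a weighted Laplacian of the graph obtained by contracting each $H_j$ to a point.

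Both results concern fixed graphs and $\epsilon\to0$, and their constants depend on the graphs in an unspecified way. They do not apply to the ordinary Grover walk, $\epsilon=1$, and the weakness of the bridge is regarded as an essential factor in \cite[Section 6]{HS2}.

We show that a weak bridge is not needed, and we identify what is. Theorem~\ref{thm:two} gives the finding probabilities at all times whenever the relaxation time of each graph is short compared with the classical time for crossing the bridge. The resistances of the graphs then enter the period and the wave form, so that \eqref{eq:HS} is false in general even when the walk pulsates. Theorem~\ref{thm:criterion} drops the assumption on relaxation times and bounds the deviation from a single-frequency oscillation from above and below by the same quantity. This yields a necessary and sufficient condition for pulsation (Corollary~\ref{cor:iff}). Theorem~\ref{thm:many} treats any number of graphs with arbitrary bridge weights. It implies the theorem of \cite{HS3} and gives an approximation with error $O(\epsilon)$ at all times in that setting (Corollary~\ref{cor:weak}).

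Several ingredients are known. The passage from the random walk to the quantum walk is the spectral mapping theorem of \cite{Sz,HKSS}. Our reduced matrix is defined by minimizing energy under prescribed local averages. This construction, and the orthogonality argument in Lemma~\ref{lem:slow}, come from numerical homogenization \cite{MP,Ow}. The gap $\gamma$ below is that of the restriction chains of \cite{JSTV}. The ratio of relaxation time to hitting time is the small parameter of Aldous and Brown \cite{AB}, and spectral sums like our $R_j$ govern spatial search \cite{AKR,CNR}. For continuous-time walks, transfer through weak pendant edges is studied in \cite{KT}, and search on weighted barbell graphs in \cite{DW}.

Section 2 sets up the model, and Section 3 works out examples. The main results are stated in Section 4 and proved in Section 5. Section 6 summarizes them and lists what remains open.

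\section{Setting the model}
Let $H_j=(V_j,A_j)$, $j=1,\dots,n$, with $n\ge2$, be disjoint finite simple connected graphs. Here $A_j$ is the set of symmetric arcs, and $N_j=|A_j|>0$. An arc $a$ has origin $o(a)$, terminus $t(a)$ and inverse $\bar a$. We add further edges, called \emph{bridges}, so that the resulting graph $G=(V,A)$ is connected, and write $A_*$ for their arcs. A bridge may have both ends in the same $H_j$. The weight $w(a)=w(\bar a)$ equals $1$ on each $A_j$ and is an arbitrary positive number on each bridge.

Let $\deg(x)$ be the degree of $x$ in its own graph $H_j$, and set
\[
b(x)=\sum_{a\in A_*:\,o(a)=x}w(a),\qquad m(x)=\deg(x)+b(x).
\]
As in \cite{HS2,HS3}, the time evolution on $\mathbb C^A$ is $U=S(2d_w^*d_w-I)$, where
\[
(S\psi)(a)=\psi(\bar a),\qquad (d_w\psi)(x)=\sum_{t(a)=x}\sqrt{\frac{w(a)}{m(x)}}\,\psi(a).
\]
If $w\equiv1$, this is the Grover walk on $G$. Let $e_j=N_j^{-1/2}\mathbf 1_{A_j}$, and let $\Phi u=\sum_ju_je_j$ for $u\in\mathbb C^n$. For a unit vector $u$ we put
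\[
\psi_t=U^t\Phi u,\qquad \mu_t(H_j)=\sum_{a\in A_j}|\psi_t(a)|^2 .
\]

\paragraph{The reduced matrix.}
Functions on $V$ carry the inner product $\ip fg=\sum_xm(x)\overline{f(x)}g(x)$. Let $W$ be the transition matrix of the random walk with weights $w$, and let $\Delta=I-W$. Define
\[
(\nabla f)(a)=\sqrt{w(a)/2}\,\bigl(f(o(a))-f(t(a))\bigr),\qquad \En(f)=\|\nabla f\|^2=\ip f{\Delta f}.
\]
We write $\En_j$ and $\En_*$ for the parts of $\En$ that come from $A_j$ and $A_*$. Put
\[
b_j=\sum_{x\in V_j}b(x),\qquad M_j=N_j+b_j,\qquad (Ef)_j=M_j^{-1/2}\sum_{x\in V_j}m(x)f(x).
\]
Then $E^*$ is an isometry from $\mathbb C^n$ onto the functions that are constant on each $V_j$. Let $\gamma\in(0,2]$ be the largest number such that
\begin{equation}\label{eq:poincare}
\|f-E^*Ef\|^2\le\gamma^{-1}\sum_j\En_j(f)\quad\text{for all }f .
\end{equation}
It is the smallest spectral gap of the walks on the $H_j$ in which every step along a bridge is replaced by a pause.

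Let $\Gamma u$ be the unique minimizer of $\En(f)$ subject to $Ef=u$. The map $\Gamma$ is linear, and
\begin{equation}\label{eq:orth}
\ip{\nabla\Gamma u}{\nabla g}=0\quad\text{whenever }Eg=0 .
\end{equation}
The \emph{reduced matrix} $\Lr$ is the $n\times n$ matrix with $\ip u{\Lr u}=\En(\Gamma u)$. We set
\[
\kappa=\|\Lr\|,\qquad \beta=\max_j\frac{b_j}{M_j},\qquad \eta=\frac\kappa\gamma+\beta .
\]
Since $\En(\Gamma u)\le\En(E^*u)\le2\beta|u|^2$, we have $\kappa\le2\beta$.

\paragraph{The single-bridge model.}
This is the case $n=2$, $u=(1,0)$, with one bridge $\{\xi_1,\xi_2\}$ of weight $\epsilon>0$, where $\xi_j\in V_j$. We keep $p,q$ from Section 1 and put $N=(1/N_1+1/N_2)^{-1}$.

Let $0=\lambda_{j,1}<\lambda_{j,2}\le\cdots$ be the eigenvalues of $I-W_j$, where $W_j$ is the simple random walk on $H_j$. Let $\varphi_{j,i}$ be real eigenfunctions, orthonormal with respect to $\deg$. For $s\ge0$ define
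\[
R_j(s)=\sum_{i\ge2}\frac{\varphi_{j,i}(\xi_j)^2}{s+\lambda_{j,i}},\qquad R(s)=\frac1\epsilon+R_1(s)+R_2(s),\qquad \trel=\max_j\frac1{\lambda_{j,2}} .
\]
We abbreviate $R_j=R_j(0)$ and $R=R(0)$. The number $h_j=N_jR_j$ is the mean hitting time of $\xi_j$ in $H_j$ from the stationary distribution \cite[Chapters 2 and 3]{AF}. Let $\bar f$ be the mean of $f$ on $V_j$ with respect to $\deg$. Expanding $f$ in eigenfunctions gives
\begin{equation}\label{eq:Rvar}
R_j=\max_{f\text{ nonconstant on }V_j}\frac{|f(\xi_j)-\bar f|^2}{\En_j(f)} .
\end{equation}
Thus $R$ is the resistance of $H_1$, the bridge and $H_2$ in series. The wave forms that appear below are
\begin{align*}
P_1(x;\rho)&=(p+q\cos x)^2+q\rho\sin^2x,\\
P_2(x;\rho)&=pq(1-\cos x)^2+q\rho\sin^2x .
\end{align*}
The case $\rho=0$ is \eqref{eq:HS}.

Throughout, $c>0$ is a sufficiently small absolute constant. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ are also absolute. They do not depend on the graphs, the weights, $n$ or $t$. For vectors and matrices, $O(\cdot)$ bounds the norm.

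\section{Demonstration}
We take two copies of one graph and join them by an ordinary edge, so that $\epsilon=1$. The statements below follow by substituting into Theorem~\ref{thm:two} and Corollary~\ref{cor:iff}. For a vertex-transitive graph, $h_j=\sum_{i\ge2}1/\lambda_{j,i}$.

\emph{Complete graphs.} For $K_k$ we have $\trel<1$ and $R_j=(k-1)/k^2$. The wave form \eqref{eq:HS} remains correct up to $O(1/k)$. The walker reaches $H_2$ with probability $1-O(k^{-2})$ after about $\pi k/2$ steps.

\emph{Expanders.} Take cubic graphs with bounded $\trel$ and girth tending to infinity \cite{Mo}. The spectral measure at $\xi_j$ converges to that of the cubic tree, on which the walk visits its starting point twice on average. Hence $R_j\to2/3$ and $R\to7/3$. The transfer succeeds with probability $1-O(1/N_1)$, but it takes $\sqrt{7/3}$ times as long as the formula of \cite{HS2} would give. Halfway through the transfer, the probabilities on $H_1$, the bridge and $H_2$ tend to $\frac{11}{28},\frac3{14},\frac{11}{28}$, whereas \eqref{eq:HS} gives $\frac14,\frac12,\frac14$.

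\emph{Tori.} For $\mathbb Z_k^d$ with $d$ fixed, $\trel\asymp k^2$. We have $h_j\asymp k^d$ if $d\ge3$, and $h_j\asymp k^2\log k$ if $d=2$. The walk pulsates in both cases. For $d=2$ we have $R_j/R\to1/2$, so
\[
\mu_t(H_2)=\sin^2(t\theta/2)+O\bigl((\log k)^{-1/2}\bigr),\qquad \theta^{-1}\asymp k\sqrt{\log k}.
\]
The fourth power $\sin^4(t\theta/2)$ of \cite[Corollary 1]{HS2} has become a square.

\emph{Cycles.} For $C_k$, both $\trel$ and $h_j$ are of order $k^2$, and the walk does not pulsate in the sense of Corollary~\ref{cor:iff}. With a bridge of weight $\epsilon\le1$, it pulsates if and only if $\epsilon k\to0$.

\section{Main Theorem}
\begin{theorem}\label{thm:two}
In the single-bridge model, suppose that
\[
\alpha:=\frac{\trel}{NR}+\frac\epsilon N\le c .
\]
Let $\cos\theta$, with $0<\theta<\pi$, be the second largest eigenvalue of $W$. Then
\[
\theta=\sqrt{\frac{2}{NR}}\,\bigl(1+O(\alpha)\bigr),
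\]
and for every $t\ge0$ and $j=1,2$,
\[
\mu_t(H_j)=P_j\Bigl(t\theta;\frac{R_j}R\Bigr)+O\Bigl(\alpha+\sqrt{\alpha R_j/R}\;|\sin t\theta|\Bigr).
\]
At time $\tau=\lfloor\pi\sqrt{NR/2}\rfloor$ we have $\mu_\tau(H_2)=4pq+O(\alpha)$. In particular, if $N_1=N_2$, then
\[
\tau=\Bigl\lfloor\frac\pi2\sqrt{N_1/\epsilon+h_1+h_2}\Bigr\rfloor,\qquad \mu_\tau(H_2)=1-O(\alpha).
\]
\end{theorem}
For fixed graphs and $\epsilon\to0$, both $\alpha$ and $R_j/R$ are of order $\epsilon$, and we recover \eqref{eq:HS} with its error term. However, $\alpha$ can also be small because the graphs are large.

The next theorem assumes nothing about $\trel$. The function $sR(s)$ increases strictly from $0$ to $\infty$, so there is a unique $s_*>0$ with $s_*NR(s_*)=1$. It satisfies $s_*\le\epsilon/N$. Put
\[
\theta_*=\arccos(1-s_*),\qquad \delta=1-\frac{R(2s_*)}{R(s_*)}\in\Bigl[0,\frac12\Bigr].
\]
We measure the deviation from an oscillation of frequency $\theta\in(0,\pi]$ by
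\[
D(\theta)=\max_{0\le t\le\pi/\theta}\bigl|\ip{\psi_0}{\psi_t}-p-q\cos t\theta\bigr| .
\]

\begin{theorem}\label{thm:criterion}
In the single-bridge model, suppose only that $\epsilon/N\le c$.
\begin{enumerate}
\item[(i)] We have $D(\theta_*)\le C\bigl(q\delta+\sqrt{\epsilon/N}\bigr)$. Conversely, for every $\theta\in(0,\pi]$,
\[
q\delta\le C\bigl(D(\theta)+\sqrt{\epsilon/N}\bigr).
\]
\item[(ii)] For every $t\ge0$ and $j=1,2$,
\[
\mu_t(H_j)=P_j\Bigl(t\theta_*;\frac{R_j(s_*)}{R(s_*)}\Bigr)+O\Bigl((1+t\theta_*)\sqrt{\delta+\epsilon/N}\Bigr).
\]
\end{enumerate}
\end{theorem}

We say that a sequence of single-bridge models \emph{pulsates} if one can choose $\theta\in(0,\pi]$ and $\rho\in[0,1]$ for each member so that
\[
\max_{0\le t\le2\pi/\theta}|\mu_t(H_1)-P_1(t\theta;\rho)|\to0 .
\]

\begin{corollary}\label{cor:iff}
Consider a sequence of single-bridge models with $N_1=N_2$ and $\epsilon/N_1\to0$.
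\begin{enumerate}
\item[(i)] It pulsates if and only if $\delta\to0$.
\item[(ii)] It pulsates if $\trel=o(N_1/\epsilon+h_1+h_2)$. When $H_1$ and $H_2$ are vertex-transitive, this condition is also necessary.
\item[(iii)] It pulsates if $\epsilon(\operatorname{diam}H_1+\operatorname{diam}H_2)\to0$. For two cycles, this condition is also necessary.
\end{enumerate}
\end{corollary}
By (ii), the hypothesis of Theorem~\ref{thm:two} cannot be weakened for vertex-transitive graphs with $N_1=N_2$. For such graphs, pulsation during one period already implies pulsation at all times.

We now return to the general model.

\begin{theorem}\label{thm:many}
Let $n$, the bridges and their weights be arbitrary, and suppose that $\eta\le c$. There is a real symmetric $n\times n$ matrix $\Omega\ge0$ with the following properties. The eigenvalues of $\cos\Omega$ are the $n$ largest eigenvalues of $W$, and
\begin{equation}\label{eq:loewner}
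2(1-C\eta)\Lr\le\Omega^2\le2(1+C\eta)\Lr .
\end{equation}
For a unit vector $u$, let $z$ solve $\ddot z=-\Omega^2z$ with $z(0)=0$ and $\dot z(0)=u$. Put $J_j(t)=2\En_j(\Gamma z(t))$. Then for every $t\ge0$,
\begin{align}
\psi_t&=\Phi\dot z(t)+\sqrt2\,\nabla\Gamma z(t)+O(\sqrt\eta),\label{eq:state}\\
\mu_t(H_j)&=|\dot z_j(t)|^2+J_j(t)+O\Bigl(\eta+\sqrt{\eta J_j(t)}\Bigr).\label{eq:prob}
\end{align}
If $\Omega^2$ is replaced by $2\Lr$ in the definition of $z$, both formulas hold with an additional error $O(\eta\sqrt\kappa\,t)$.
\end{theorem}

\begin{remark}
We have $\eta\le\beta(1+2/\gamma)$ and $\gamma\ge\min_j\lambda_{j,2}\cdot\min_x\deg(x)/m(x)$. Hence Theorem~\ref{thm:many} applies to the unweighted Grover walk on any collection of expanders in a graph $G$ of bounded degree, provided that each $H_j$ meets $o(N_j)$ bridges.
\end{remark}

For weak bridges, the internal structure drops out. Define $\Lr_0$ by $\ip u{\Lr_0u}=\En(E^*u)$. The matrix $L_{\rm sym}$ of \cite{HS3} is given by
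\[
\ip u{L_{\rm sym}u}=\sum\bigl|u_i/\sqrt{N_i}-u_j/\sqrt{N_j}\bigr|^2,
\]
with one term for each bridge, where $H_i$ and $H_j$ contain the ends of that bridge.

\begin{corollary}\label{cor:weak}
Suppose that $\zeta:=\gamma^{-1}\max_xb(x)/m(x)\le c$. Then $\Lr\le\Lr_0\le(1+2\zeta)\Lr$, and for every $t\ge0$,
\[
\mu_t(H_j)=|(\cos(t\Omega)u)_j|^2+O(\zeta).
\]
Now fix $G$, give every bridge the weight $\epsilon$, and let $\epsilon\to0$. With constants depending on $G$, we have $\zeta=O(\epsilon)$ and
\[
\mu_t(H_j)=\bigl|\bigl(\cos(t\sqrt{2\epsilon L_{\rm sym}})\,u\bigr)_j\bigr|^2+O(\epsilon+\epsilon^{3/2}t).
\]
\end{corollary}
Taking $t=\lfloor\tau/\sqrt{2\epsilon}\rfloor$ for a fixed $\tau$ gives \cite[Theorem 3.1]{HS3}.

\section{Proof of Main Theorem}
We first describe the slow eigenfunctions of the random walk, then lift them to the quantum walk and compute their overlap with the initial state. This proves Theorem~\ref{thm:many}, from which we deduce Theorem~\ref{thm:two}. Theorem~\ref{thm:criterion} needs a separate argument. Inverses of singular self-adjoint operators are taken to be zero on the kernel.

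\subsection{Slow eigenfunctions and their lifts}
Put $\eta_0=\kappa/\gamma$. Let $\mathcal S$ be spanned by real eigenfunctions for the $n$ smallest eigenvalues of $\Delta$.

\begin{lemma}\label{lem:slow}
If $\eta_0\le1/4$, there is a real isometry $F$ from $\mathbb C^n$ onto $\mathcal S$ such that, with $\tilde\Lr=F^*\Delta F$,
\begin{gather}
0\le\tilde\Lr\le\kappa I,\qquad \|EF-I\|\le\eta_0,\qquad \|F-E^*\|^2\le2\eta_0,\label{eq:slow1}\\
\|\nabla Fu-\nabla\Gamma u\|\le2\eta_0|\tilde\Lr^{1/2}u|\qquad(u\in\mathbb C^n).\label{eq:slow2}
\end{gather}
\end{lemma}
\begin{proof}
Since $\|\Gamma u\|\ge|E\Gamma u|=|u|$, the Rayleigh quotient of $\Delta$ is at most $\kappa$ on the $n$-dimensional range of $\Gamma$. By the min-max principle, $\Delta\le\kappa$ on $\mathcal S$. For $f\in\mathcal S$, \eqref{eq:poincare} gives
\[
0\le\|f\|^2-|Ef|^2\le\En(f)/\gamma\le\eta_0\|f\|^2 .
\]
So $E$ is invertible on $\mathcal S$. By polar decomposition, we can choose the isometry $F$ so that $B=EF$ is positive definite. The last display then gives
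\begin{equation}\label{eq:B}
0\le I-B\le I-B^2\le\tilde\Lr/\gamma\le\eta_0I .
\end{equation}
As $(F-E^*)^*(F-E^*)=2(I-B)$, we obtain \eqref{eq:slow1}.

Let $f=Fu$ and $g=f-\Gamma Bu$, so that $Eg=0$. By \eqref{eq:orth} and two applications of \eqref{eq:poincare},
\[
\En(g)=\ip{\Delta f}g=\ip{(I-E^*E)\Delta f}g\le\gamma^{-1}\En(\Delta f)^{1/2}\En(g)^{1/2}.
\]
Since $\En(\Delta f)\le\kappa^2\En(f)$, this gives $\|\nabla g\|\le\eta_0|\tilde\Lr^{1/2}u|$. Also, by \eqref{eq:B},
\[
\|\nabla\Gamma(I-B)u\|^2\le\kappa|(I-B)u|^2\le\kappa\eta_0\ip u{(I-B)u}\le\eta_0^2\ip u{\tilde\Lr u}.
\]
The two bounds together prove \eqref{eq:slow2}.
\end{proof}

Define $(Tf)(a)=\sqrt{w(a)}f(t(a))$. Then $T$ is an isometry, $TT^*=d_w^*d_w$, $T^*ST=W$, and $\nabla=(ST-T)/\sqrt2$. Put
\[
\sigma=\frac{T+ST}2,\qquad \Theta=\arccos W,\qquad X=\sigma\cos(\Theta/2)^{-1},\qquad Y=\nabla\Delta^{-1/2}.
\]
We have $\sigma^*\sigma=\cos^2(\Theta/2)$ and $\nabla^*\nabla=\Delta$. Thus $X$ and $Y$ are partial isometries, with kernels $\ker(\Delta-2I)$ and $\ker\Delta$. Since $SX=X$, $S\Phi=\Phi$ and $SY=-Y$, we have $Y^*X=0$ and $Y^*\Phi=0$. Since $1-\cos(\Theta/2)\le\Delta/2$, we also have
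\begin{equation}\label{eq:Xsigma}
\|Xf-\sigma f\|\le\tfrac12\|\Delta f\|\le\sqrt{\En(f)/2}.
\end{equation}
The following is a real form of the spectral mapping theorem.

\begin{proposition}[\cite{Sz,HKSS}]\label{prop:smt}
For every integer $t$, we have $U^tX=X\cos t\Theta+Y\sin t\Theta$.
\end{proposition}
\begin{proof}
From the definition of $U$, we get $UT=ST$ and $UST=2STW-T$. Let $Wf=(\cos\vartheta)f$ with $\|f\|=1$ and $0<\vartheta<\pi$. In the orthonormal pair $Xf,Yf$, the vectors $Tf$ and $STf$ have coordinates $(\cos\frac\vartheta2,-\sin\frac\vartheta2)$ and $(\cos\frac\vartheta2,\sin\frac\vartheta2)$. The two identities therefore say that $U$ rotates this plane by the angle $\vartheta$. If $\vartheta=0$, then $Xf=Tf=STf$ is fixed by $U$. If $\vartheta=\pi$, both sides of the claim vanish on $f$.
\end{proof}

\begin{lemma}\label{lem:overlap}
We always have $XE^*=\Phi+O(\sqrt\beta)$. If $\eta\le c$, then $XF$ is an isometry, and
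\[
XF=\Phi+O(\sqrt\eta),\qquad \Phi^*XF=I+O(\eta).
\]
\end{lemma}
\begin{proof}
Let $|u|=1$. On $A_j$, the vector $\sigma E^*u$ equals $\sqrt{N_j/M_j}\,u_je_j$. Its squared norm on $A_*$ is at most $\sum_xb(x)|E^*u(x)|^2\le\beta$. Hence $\|\sigma E^*u-\Phi u\|^2\le2\beta$. The first claim now follows from \eqref{eq:Xsigma} and $\En(E^*u)\le2\beta$.

If $\eta\le c$, then $\kappa\le2\eta<2$, so $XF$ is an isometry. The first claim and \eqref{eq:slow1} give $XF=\Phi+O(\sqrt\eta)$.

Finally, write $f=Fu=E^*Ef+g$. Then $\|g\|\le\sqrt{\eta_0}$ and $\sum_{x\in V_j}m(x)g(x)=0$. Hence
\[
(\Phi^*\sigma f)_j=\frac1{\sqrt{N_j}}\sum_{x\in V_j}\deg(x)f(x)=\sqrt{\frac{N_j}{M_j}}\,(Ef)_j-\frac1{\sqrt{N_j}}\sum_{x\in V_j}b(x)g(x).
\]
The last term has modulus at most $\sqrt{b_j/N_j}\,\|g\mathbf 1_{V_j}\|$. Therefore
\[
\Phi^*\sigma F=EF+O(\beta+\sqrt{\beta\eta_0})=I+O(\eta).
\]
By \eqref{eq:Xsigma}, we have $\|XF-\sigma F\|\le\kappa/2\le\eta$, which completes the proof.
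\end{proof}

\subsection{Any number of graphs}
\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $\Omega=F^*\Theta F$, so that $\Theta F=F\Omega$ and $\tilde\Lr=I-\cos\Omega$. By \eqref{eq:slow2},
\[
(1-2\eta_0)^2\tilde\Lr\le\Lr\le(1+2\eta_0)^2\tilde\Lr .
\]
Since $\tilde\Lr\le2\eta I$, each eigenvalue $\vartheta$ of $\Omega$ satisfies $\vartheta^2=2(1-\cos\vartheta)(1+O(\eta))$. This proves \eqref{eq:loewner}.

We have $\dot z=\cos(t\Omega)u$ and $\Omega z=\sin(t\Omega)u$. In particular, $|\Omega z|\le1$. Proposition~\ref{prop:smt} gives
\[
U^tXFu=XF\dot z+\nabla F\tilde\Lr^{-1/2}\Omega z .
\]
The last term differs from $\sqrt2\,\nabla Fz$ by a vector of norm $|(\Omega-\sqrt2\,\tilde\Lr^{1/2})z|=O(\eta)$. By \eqref{eq:slow2}, $\nabla Fz=\nabla\Gamma z+O(\eta)$. Replacing $XF$ by $\Phi$ on both sides, using Lemma~\ref{lem:overlap}, gives \eqref{eq:state}.

For \eqref{eq:prob} we need the overlaps with the $e_j$ more accurately. Let $Z=\Phi-XF$. Then $Z=O(\sqrt\eta)$, $Y^*Z=0$ and $(XF)^*Z=O(\eta)$. Applying Proposition~\ref{prop:smt} at times $t$ and $-t$, we get
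\begin{align*}
\Phi^*U^t\Phi&=\Phi^*U^tXF+(U^{-t}XF)^*Z+Z^*U^tZ\\
&=\Phi^*XF\cos t\Omega+\cos(t\Omega)(XF)^*Z+O(\eta)\\
&=\cos t\Omega+O(\eta).
\end{align*}
Let $Q_j$ be the projection onto the vectors that are supported on $A_j$ and orthogonal to $e_j$. Then $Q_j\Phi=0$, and $\|Q_j\nabla f\|^2=\En_j(f)$ for all $f$. So \eqref{eq:state} gives $\|Q_j\psi_t\|=\sqrt{J_j(t)}+O(\sqrt\eta)$. Since $\mu_t(H_j)=|\ip{e_j}{\psi_t}|^2+\|Q_j\psi_t\|^2$, we obtain \eqref{eq:prob}.

Finally, let $z^0$ solve $\ddot z^0=-2\Lr z^0$ with the same initial data, and put $r=z-z^0$. Then $\ddot r+2\Lr r=(2\Lr-\Omega^2)z$. By \eqref{eq:loewner}, the right side has norm at most $C\eta\|\Omega\|\,|\Omega z|=O(\eta\sqrt\kappa)$. The energy inequality for this equation gives
\[
\|\Phi\dot r+\sqrt2\,\nabla\Gamma r\|=\bigl(|\dot r|^2+2\ip r{\Lr r}\bigr)^{1/2}=O(\eta\sqrt\kappa\,t).
\]
This also bounds the changes in $\dot z_j$ and $\sqrt{J_j}$, both of which are $O(1)$. The last assertion follows.
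\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
The bound $\Lr\le\Lr_0$ follows from the minimality of $\Gamma u$. Let $f=\Gamma u$ and $g=f-E^*u$. By \eqref{eq:poincare},
\[
\En_*(g)\le2\sum_xb(x)|g(x)|^2\le2\zeta\sum_j\En_j(f).
\]
The triangle and Cauchy--Schwarz inequalities give
\[
\En(E^*u)^{1/2}=\En_*(E^*u)^{1/2}\le\En_*(f)^{1/2}+\En_*(g)^{1/2}\le\sqrt{(1+2\zeta)\En(f)} .
\]
Thus $\Lr_0\le(1+2\zeta)\Lr$. By \eqref{eq:orth}, we have $\En(E^*u)=\En(f)+\En(g)$. Therefore $\En_j(f)=\En_j(g)\le2\zeta\En(f)$, and so $J_j(t)=O(\zeta)$. Since $\kappa\le2\beta$ and $\beta\le\zeta\gamma\le2\zeta$, we have $\eta\le4\zeta$. The first formula now follows from \eqref{eq:prob}.

For fixed $G$, $\gamma$ stays bounded below as $\epsilon\to0$, and $M_j=N_j+O(\epsilon)$. Hence $\zeta=O(\epsilon)$ and $\Omega^2/(2\epsilon)=L_{\rm sym}+O(\epsilon)$. Both matrices have a one-dimensional kernel. Their square roots are therefore given by a contour integral around the nonzero spectrum of $L_{\rm sym}$, which shows that $\Omega=\sqrt{2\epsilon L_{\rm sym}}+O(\epsilon^{3/2})$. To conclude, use $\|e^{itB}-e^{itB'}\|\le t\|B-B'\|$ for self-adjoint $B,B'$.
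\end{proof}

\subsection{The single bridge}
From now on we work in the single-bridge model and write $\beta_0=\epsilon/N$, so that $\beta\le\beta_0$. Define $p',q',M$ like $p,q,N$, with $M_j=N_j+\epsilon$ in place of $N_j$. They equal $p,q,N$ up to factors $1+O(\beta_0)$. Put
\[
v_0=(\sqrt{p'},\sqrt{q'}),\qquad v=(\sqrt{q'},-\sqrt{p'}),\qquad f_0=E^*v .
\]
Then $u=\sqrt{p'}\,v_0+\sqrt{q'}\,v$, and $E^*v_0=\Gamma v_0$ is constant on $V$. The value of $f_0$ on $V_1$ exceeds its value on $V_2$ by $M^{-1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\hat f_j$ be the mean of $f$ on $V_j$ with respect to $m$, and let $\bar f_j$ be the mean with respect to $\deg$. Then
\[
f(\xi_j)-\hat f_j=\frac{N_j}{M_j}\bigl(f(\xi_j)-\bar f_j\bigr).
\]
The constraint $Ef=v$ fixes $\hat f_1-\hat f_2=M^{-1/2}$, and otherwise only an additive constant. This difference is the sum of the three drops
\[
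\hat f_1-f(\xi_1),\qquad f(\xi_1)-f(\xi_2),\qquad f(\xi_2)-\hat f_2,
\]
which can be prescribed independently. By \eqref{eq:Rvar}, a drop of size $x$ costs at least the energy $x^2/r_1$, $\epsilon x^2$ or $x^2/r_2$, respectively, where $r_j=(N_j/M_j)^2R_j$. These costs are attained. Minimizing their sum gives
\[
\kappa=\frac1{MR'},\qquad \En_j(\Gamma v)=\kappa\,\frac{r_j}{R'},\qquad\text{where } R'=\frac1\epsilon+r_1+r_2=R(1+O(\beta_0)).
\]
Next, by \eqref{eq:Rvar} again,
\[
\sum_{V_j}m|f-\hat f_j|^2\le\sum_{V_j}\deg\,|f-\bar f_j|^2+\epsilon|f(\xi_j)-\bar f_j|^2\le(\trel+\epsilon R_j)\En_j(f).
\]
So $\gamma^{-1}\le\trel+\epsilon R$. Hence $\eta=O(\alpha)$, and Theorem~\ref{thm:many} applies.

By \eqref{eq:loewner}, $\Omega=\theta vv^*$ with $\theta^2=2\kappa(1+O(\alpha))$. This proves the formula for $\theta$. Moreover,
\begin{align*}
\dot z(t)&=\bigl(p'+q'\cos t\theta,\ \sqrt{p'q'}\,(1-\cos t\theta)\bigr),\\
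J_j(t)&=2q'\,\frac{\sin^2t\theta}{\theta^2}\,\En_j(\Gamma v)=q\,\frac{R_j}R\,\sin^2(t\theta)\,(1+O(\alpha)).
\end{align*}
Inserting these in \eqref{eq:prob} gives the formula for $\mu_t(H_j)$. Since $1/(NR)\le\alpha$, we have $\theta=O(\sqrt\alpha)$ and $\tau\theta=\pi+O(\sqrt\alpha)$. This gives $\mu_\tau(H_2)=4pq+O(\alpha)$.
\end{proof}

Without a bound on $\trel$, the initial state may spread over many slow eigenfunctions. The next lemma shows that $\delta$ measures this spread. Let $\nu$ be the spectral measure of $\Delta$ at the unit vector $f_0$, and put
\[
y(\lambda)=\frac{s_*}{s_*+\lambda}-\frac12,\qquad f_*=2s_*(s_*+\Delta)^{-1}f_0 .
\]

\begin{lemma}\label{lem:variance}
If $\beta_0\le c$, then
\begin{gather}
\int y\,d\nu=O(\beta_0),\quad \int y^2d\nu\le C(\delta+\beta_0),\quad \delta\le C\Bigl(\int y^2d\nu+\beta_0\Bigr),\label{eq:moments}\\
\frac{\En_j(f_*)}{s_*}=\frac{R_j(s_*)}{R(s_*)}+O(\delta+\beta_0).\label{eq:energy}
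\end{gather}
\end{lemma}
\begin{proof}
For $s\in\{s_*,2s_*\}$, let $f=s(s+\Delta)^{-1}f_0$, $g=f_0-f$ and $\mathcal I=\epsilon(f(\xi_1)-f(\xi_2))$. Let $\Lambda_j$ be the combinatorial Laplacian of $H_j$. On $V_j$, the equation for $f$ reads
\begin{equation}\label{eq:local}
(\Lambda_j+sm)g=\pm\mathcal I\,\mathbf 1_{\xi_j},
\end{equation}
with the upper sign for $j=1$. The Green function
\[
\mathcal G_j=\sum_{i\ge1}\frac{\varphi_{j,i}(\xi_j)}{s+\lambda_{j,i}}\,\varphi_{j,i}
\]
satisfies $(\Lambda_j+s\deg)\mathcal G_j=\mathbf 1_{\xi_j}$ and $\mathcal G_j(\xi_j)=1/(N_js)+R_j(s)$. Since $m=\deg+\epsilon\mathbf 1_{\xi_j}$ on $V_j$, we get
\[
g=\pm\frac{\mathcal I\,\mathcal G_j}{1+\epsilon s\,\mathcal G_j(\xi_j)}\quad\text{on }V_j .
\]
Here $0\le\epsilon s\,\mathcal G_j(\xi_j)\le3\beta_0$, because $sR(s)\le2/N$. Substituting into $\mathcal I/\epsilon=M^{-1/2}-g(\xi_1)+g(\xi_2)$ gives
\[
\mathcal I=\frac{s\sqrt N}{1+sNR(s)}\,(1+O(\beta_0)).
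\]
Summing \eqref{eq:local} over $V_j$ gives $s\sum_{V_j}mg=\pm\mathcal I$. Therefore
\begin{equation}\label{eq:stieltjes}
\int\frac\lambda{s+\lambda}\,d\nu=\ip{f_0}g=\frac{\mathcal I}{s\sqrt M}=\frac{1+O(\beta_0)}{1+sNR(s)} .
\end{equation}

At $s=s_*$, this says that $\int y\,d\nu=O(\beta_0)$. At $s=2s_*$, the right side is $1/(3-2\delta)+O(\beta_0)$, while
\[
\frac\lambda{2s_*+\lambda}=\frac13-\frac89\,y+\frac89\cdot\frac{y^2}{3/2+y}.
\]
Hence
\[
\frac89\int\frac{y^2}{3/2+y}\,d\nu=\frac{2\delta}{9-6\delta}+O(\beta_0).
\]
As $|y|\le1/2$ and $0\le\delta\le1/2$, this proves \eqref{eq:moments}.

Now take $s=s_*$. Then $f_*=2f$ and $4\mathcal I^2=Ns_*^2(1+O(\beta_0))$. So
\[
\frac{\En_j(f_*)}{s_*}=\frac{\En_j(\mathcal G_j)}{R(s_*)}\,(1+O(\beta_0)).
\]
Finally,
\[
0\le R_j(s_*)-\En_j(\mathcal G_j)=\sum_{i\ge2}\frac{s_*\varphi_{j,i}(\xi_j)^2}{(s_*+\lambda_{j,i})^2}\le2\bigl(R_j(s_*)-R_j(2s_*)\bigr)\le2\delta R(s_*).
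\]
This proves \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $\vartheta=\arccos(1-\lambda)$ and $\hat\nu(t)=\int\cos t\vartheta\,d\nu$. By Lemma~\ref{lem:overlap} and Proposition~\ref{prop:smt},
\begin{equation}\label{eq:psi}
\psi_t=X\cos(t\Theta)E^*u+\sqrt{q'}\,Y\sin(t\Theta)f_0+O(\sqrt{\beta_0}).
\end{equation}
The component of $E^*u$ in $\ker X$ has squared norm at most $\En(E^*u)/2\le\beta_0$. Consequently,
\begin{equation}\label{eq:amp}
\ip{\psi_0}{\psi_t}=p+q\hat\nu(t)+O(\sqrt{\beta_0}).
\end{equation}

\emph{Upper bounds.} For $|y|\le1/4$, we have $\lambda=s_*(1-2y)/(1+2y)\in[s_*/3,3s_*]$. In this range, the first two derivatives of $\vartheta=2\arcsin\sqrt{\lambda/2}$ with respect to $y$ are $O(\theta_*)$. Taylor's theorem gives
\begin{align}
e^{it\vartheta}-e^{it\theta_*}&=O\bigl((1+t\theta_*)|y|\bigr),\label{eq:taylor1}\\
\cos t\vartheta-\cos t\theta_*&=\omega_ty+O\bigl((1+t\theta_*)^2y^2\bigr),\label{eq:taylor2}
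\end{align}
where $\omega_t=O(t\theta_*)$ does not depend on $\lambda$. Both estimates hold trivially when $|y|>1/4$. Integrating \eqref{eq:taylor2} and using \eqref{eq:moments} and \eqref{eq:amp}, we obtain the bound on $D(\theta_*)$.

Put $\chi=(1+t\theta_*)\sqrt{\delta+\beta_0}$. By \eqref{eq:taylor1} and \eqref{eq:moments}, we may replace $\cos(t\Theta)f_0$ and $\sin(t\Theta)f_0$ in \eqref{eq:psi} by $\cos(t\theta_*)f_0$ and $\sin(t\theta_*)f_0$, at a cost $O(\chi)$. Also,
\[
\frac{2\sqrt{s_*\lambda}}{s_*+\lambda}=\sqrt{1-4y^2}=1+O(|y|),
\]
so $Yf_0=s_*^{-1/2}\nabla f_*+O(\chi)$. Using Lemma~\ref{lem:overlap} once more, we get
\[
\psi_t=(p+q\cos t\theta_*)e_1+\sqrt{pq}\,(1-\cos t\theta_*)e_2+\sqrt{q/s_*}\,\sin(t\theta_*)\nabla f_*+O(\chi).
\]
The restriction of $\nabla f_*$ to $A_j$ is orthogonal to $e_j$. Hence (ii) follows from \eqref{eq:energy}.

\emph{Lower bound.} Fix $\theta\in(0,\pi]$, and put
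\[
D_0=\max_{0\le t\le\pi/\theta}|\hat\nu(t)-\cos t\theta| .
\]
By \eqref{eq:amp}, it suffices to prove that $\delta\le C(D_0+\beta_0)$. We have $\hat\nu(1)=1-\En(f_0)=1-\epsilon/M$, and hence $D_0+\beta_0\ge1-\cos\theta$. So we may assume that $\theta\le1/20$. For every integer $\ell$ with $0\le\ell\le1/\theta$,
\begin{equation}\label{eq:square}
\begin{split}
\int(\cos\ell\vartheta-\cos\ell\theta)^2d\nu&=\frac{\hat\nu(2\ell)-\cos2\ell\theta}2-2\cos(\ell\theta)\bigl(\hat\nu(\ell)-\cos\ell\theta\bigr)\\
&\le\frac52D_0 .
\end{split}
\end{equation}
We bound the integrand from below in two ranges.

First, choose $\ell$ with $1/20\le\ell\theta\le1/10$. If $\vartheta\le30\theta$, then $\ell(\vartheta+\theta)/2$ lies in $[1/40,31/20]\subset(0,\pi/2)$. Therefore
\[
|\cos\ell\vartheta-\cos\ell\theta|=2\sin\frac{\ell(\vartheta+\theta)}2\,\Bigl|\sin\frac{\ell(\vartheta-\theta)}2\Bigr|\ge c\,\Bigl|\frac\vartheta\theta-1\Bigr| .
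\]

Second, if $\vartheta>30\theta$, we average over $\ell=1,\dots,\ell_0$, where $\ell_0=\lfloor1/\theta\rfloor\ge1/(2\theta)$. The mean of $\cos\ell\vartheta$ has modulus at most $1/(\ell_0\sin\frac\vartheta2)\le\pi/15<0.21$. On the other hand, $\cos\ell\theta\ge\cos1>0.54$. So the mean of $(\cos\ell\vartheta-\cos\ell\theta)^2$ is at least $0.1$.

Combining the two ranges with \eqref{eq:square}, we obtain
\[
\int\min\{1,(\vartheta/\theta-1)^2\}\,d\nu\le CD_0 .
\]
Now $|dy/d\log\vartheta|\le\frac14\vartheta\cot\frac\vartheta2\le\frac12$ and $|y|\le\frac12$. With $y_\theta=y(1-\cos\theta)$, it follows that $|y-y_\theta|\le C\min\{1,|\vartheta/\theta-1|\}$. Hence
\[
\int y^2d\nu\le\int(y-y_\theta)^2d\nu+\Bigl(\int y\,d\nu\Bigr)^2\le C(D_0+\beta_0).
\]
The last inequality in \eqref{eq:moments} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
(i) Sufficiency follows from Theorem~\ref{thm:criterion}(ii). Conversely, suppose that the sequence pulsates. Here $p=q=1/2$, so
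\[
P_1(x;\rho)=\cos^4\frac x2+\frac\rho2\sin^2x\le1-\sin^4\frac x2 .
\]
By \eqref{eq:amp}, $\mu_1(H_1)\ge|\ip{\psi_0}{\psi_1}|^2\to1$. This forces $\theta\to0$.

By Lemma~\ref{lem:overlap}, the vector $\Xi=e_1+e_2$ is within $o(1)$ of $\sqrt2\,XE^*v_0$, which is fixed by $U$. So $U^t\Xi=\Xi+o(1)$ and $\ip\Xi{\psi_t}=1+o(1)$, uniformly in $t$. At time $t_0=\lfloor\pi/\theta\rfloor$ we have $\mu_{t_0}(H_1)\to0$. Hence $\ip{e_2}{\psi_{t_0}}\to1$, that is, $\psi_{t_0}=\Xi-\psi_0+o(1)$. Applying $U^t$ gives $\psi_{t+t_0}=\Xi-\psi_t+o(1)$. These vectors are real, and their squared norms on $A_1$ satisfy
\[
\mu_{t+t_0}(H_1)=1-2\ip{\psi_0}{\psi_t}+\mu_t(H_1)+o(1).
\]
Since $P_1(x;\rho)-P_1(x+\pi;\rho)=\cos x$, we conclude that $D(\theta)\to0$. Theorem~\ref{thm:criterion}(i) then gives $\delta\to0$.

(ii) Put $x=s_*\trel$ and $x_0=\trel/(NR)=2\trel/(N_1/\epsilon+h_1+h_2)$. From $R/(1+x)\le R(s_*)\le R$ we get $x_0\le x\le x_0(1+x)$. Thus $x\to0$ if and only if $x_0\to0$. Moreover,
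\[
\delta=\frac1{R(s_*)}\sum_{j=1}^2\sum_{i\ge2}\frac{s_*\varphi_{j,i}(\xi_j)^2}{(s_*+\lambda_{j,i})(2s_*+\lambda_{j,i})}\le x,
\]
which proves sufficiency. If $H_j$ is vertex-transitive, the sum of $\varphi_{j,i}(\xi_j)^2$ over an eigenspace equals its dimension divided by $N_j$. Keep only the eigenspace that determines $\trel$, and use $1/R(s_*)=s_*N_j/2$. This gives
\[
\delta\ge\frac{x^2}{2(1+x)(1+2x)},
\]
which proves necessity.

(iii) The Cauchy--Schwarz inequality along a shortest path gives $|f(\xi_j)-f(x)|^2\le\operatorname{diam}H_j\cdot\En_j(f)$ for all $x\in V_j$. By \eqref{eq:Rvar}, $R_j\le\operatorname{diam}H_j$. Since $\delta\le\epsilon(R_1+R_2)$, sufficiency follows from (i). For $C_k$ we have $\trel\asymp h_j\asymp k^2$ and $N_j=2k$, so the condition in (ii) is equivalent to $\epsilon k\to0$.
\end{proof}

\section{Summary and discussion}
Pulsation does not require a weak bridge. For two graphs with equally many arcs and $\epsilon/N_1\to0$, it occurs exactly when the resistance $R(s)$ is nearly constant between $s_*$ and $2s_*$ (Corollary~\ref{cor:iff}). A weak bridge is one way to achieve this, and large graphs with short relaxation times are another. The independence of internal structure found in \cite{HS2,HS3} belongs to the regime in which the bridges carry almost all of the resistance. Outside it, the internal resistances lengthen the period and change the wave form (Theorems~\ref{thm:two} and~\ref{thm:many}).

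The proofs also give a circuit reading of pulsation, a question raised in \cite{HS2}. In \eqref{eq:state}, the part of the state that is symmetric under arc reversal acts as the voltages on capacitors of sizes $N_j$. The antisymmetric part is an electric flow, and it stores energy like the current in an inductor. For one bridge, the inductance is $R/2$ and the two capacitances in series give $N$. The period is then $2\pi\sqrt{NR/2}$ to leading order, as for an LC circuit.

Three questions remain open here. The two-sided criterion is proved for a single bridge only, and we have no converse to Theorem~\ref{thm:many} for general networks. When $N_1\ne N_2$, our converse concerns the return amplitude and not the finding probabilities. Finally, we have treated only initial states that are uniform on each $H_j$.

\end{document}
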